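\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\UW}{UW}

\begin{document}

\title[Macroscopic scalar curvature and winding numbers]{Macroscopic scalar curvature and \\winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alpert, Balitskiy, and Guth bounded the Urysohn $1$-width of a complete $3$-manifold in terms of its first Betti number, assuming that balls have small volume and that small loops bound nearby. We give a simpler proof, with better constants, by mapping the manifold to the plane using the distances to two points and computing a winding number.
\end{abstract}

\maketitle

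\section{Introduction}

Measure a continuous map from a metric space $X$ to a $k$-dimensional simplicial complex by the supremum of the diameters of its fibers. The infimum of this quantity over all such maps is the \emph{Urysohn width} $\UW_k(X)$. Gromov~\cite{gromov86} conjectured that a complete $n$-manifold with scalar curvature at least $1$ has $\UW_{n-2}$ bounded in terms of $n$. This is known for $n=3$ (see~\cite{gl83, lm23}), and a proof for $n\ge4$ has recently been announced~\cite{openai26}.

In the macroscopic version of the problem, the curvature bound is replaced by an upper bound on the volumes of balls of one fixed radius. Guth~\cite{guth17} showed that a small enough bound of this kind controls $\UW_{n-1}$. It cannot control $\UW_{n-2}$, as one sees from the product of a large sphere and a short circle. Alpert, Balitskiy, and Guth~\cite{abg} proposed to require also that small loops bound nearby, and under these two assumptions they bounded the $1$-width of a $3$-manifold in terms of its first Betti number. The purpose of this note is to give a simpler proof of their theorem, in the following form.

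\begin{theorem}\label{thm-main}
Let $M$ be a complete orientable Riemannian $3$-manifold with $\dim H_1(M;\mathbb{Q})=\beta$. Assume that for each $x\in M$ we have $\Vol B_{10}(x)<8$, and all loops in $B_1(x)$ are integrally null-homologous in $B_2(x)$. Then $\UW_1(M)\le 16(\beta+1)$.
\end{theorem}

This contains \cite[Theorem~4]{abg}, where the volumes are at most $4$ and the width is at most $24(\beta+1)$.

The proof in~\cite{abg} is the only earlier one we know. The same construction is used by Chodosh, Li, and Liokumovich~\cite[Section~2]{cll}, and by Isley~\cite[Proposition~1]{isley} in his extension to higher dimensions. It starts from a null-homologous sum $c$ of large triangles, and intersects a sphere about one vertex with a tube about one side. The two radii are chosen to make the boundary of the resulting surface short. One selects a component of the surface, caps it off, and verifies through two chains of triangle inequalities that the caps avoid $c$. The result is a closed surface crossing $c$ at a single point, which is impossible.

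Our proof needs no tube, and no surface has to be cut out or capped. We map $M$ to the plane by the distances to two vertices. One use of the triangle inequality shows that the image of $c$ goes around a fixed planar triangle, and everything else is read off from this picture. A fiber over the middle of the triangle links $c$, because its linking number is the winding number. It is far from $c$, because distance functions are $1$-Lipschitz. So it is long, and integrating the lengths of the fibers gives too much volume.

Several ingredients are borrowed. Bounding the width through the components of distance spheres goes back to Gromov and Lawson~\cite[Corollary~10.11]{gl83}. We produce $c$ by linear dependence as in~\cite{abg}, which builds on Balitskiy and Berdnikov~\cite[Theorem~1.3]{bb21}, and the idea of playing the coarea formula against an intersection number is also from~\cite{abg}. Estimating volume by the degree of a map made of distance functions is the standard way to prove Besicovitch's inequality~\cite{besicovitch}. Our contribution is to observe that one such map can replace the whole geometric construction above.

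\section{Proof of the main result}

Manifolds are connected, and we assume $\beta<\infty$, since otherwise there is nothing to prove. We write $B_r(A)$ for the set of points at distance less than $r$ from $A$, and $S_r(p)$ for the set of points at distance exactly $r$ from $p$. Distances in $\mathbb{R}^2$ are measured in the maximum norm.

Besides Sard's theorem and the coarea formula, we use two standard facts. First, for every $\delta>0$, a $1$-Lipschitz function on a Riemannian manifold is uniformly within $\delta$ of a smooth $(1+\delta)$-Lipschitz function~\cite{aflr}. Second, if $M$ is an oriented $3$-manifold and $\Sigma$ is a $2$-chain whose boundary lies in a compact set $X$, then the intersection number of $\Sigma$ with a $1$-cycle in $M\setminus X$ depends only on the class of that cycle in $H_1(M\setminus X;\mathbb{Z})$.

A loop of length less than $2$ lies in the unit ball about any of its points. Hence it is enough to prove the next statement and set $L=\lambda=2$.

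\begin{theorem}\label{thm-scale}
Let $L,\lambda>0$, and let $M$ be a complete orientable Riemannian $3$-manifold with $\dim H_1(M;\mathbb{Q})=\beta$. Assume that $\Vol B_{5L}(x)<\lambda L^2$ for all $x$, and that each smooth loop $K$ of length less than $\lambda$ is integrally null-homologous in $B_L(K)$. Then $8L(\beta+1)$ is an upper bound for $\UW_1(M)$, and for the diameter of every connected component of every sphere $S_t(p)$.
\end{theorem}

\begin{proof}
Rescale so that $L=1$, and fix $p\in M$. The main point is the following.
\begin{itemize}
\item[$(*)$] \emph{No sphere $S_t(p)$ contains $\beta+2$ points that are pairwise at least $8$ apart and lie in one path component of $M\setminus B_t(p)$.}
\end{itemize}

Suppose that $x_0,\dots,x_{\beta+1}$ are such points, so that $t\ge4$, and let $q$ be a point of their path component. Let $\sigma_i$ be a path that follows a minimizing geodesic $\eta_i$ from $p$ to $x_i$ and then continues to $q$ outside $B_t(p)$. Let $X$ be the union of these paths. The $\beta+1$ cycles $\sigma_i-\sigma_0$, $i\ge 1$, are dependent in $H_1(M;\mathbb{Q})$, so some integer combination $c=\sum n_i\sigma_i$, with not all $n_i$ zero, is the boundary of an integral $2$-chain $\Sigma$. Renumber so that $n_0\ne0$.

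Consider the $1$-Lipschitz map
\[
F=(u,v)\colon M\to\mathbb{R}^2,\qquad u=t-d(p,\cdot),\quad v=d(x_0,\cdot).
\]
Along $\eta_i$, the function $u$ is the distance to $x_i$. Therefore
\[
u\le0 \ \text{ outside } B_t(p),\qquad
v=u \ \text{ on }\eta_0,\qquad
u+v\ge 8 \ \text{ on }\eta_i \text{ for } i\ne0,
\]
the last because $d(x_i,x_0)\ge8$. So $F(X)$ misses the triangle $T=\{0<u<v<8-u\}$; see Figure~\ref{fig}. A ray going straight down from a point of $T$ stays in $\{u>0,\ u+v<8\}$, so the only part of $F(c)$ that it can meet is $F(\eta_0)$. This is the segment from $(t,t)$ to $(0,0)$, and since $t\ge4$ the ray crosses it exactly once. Thus $F(c)$ winds $\pm n_0$ times around every point of $T$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.52, font=\small]
\fill[black!8] (0,0)--(4,4)--(0,8)--cycle;
\draw[black!50] (0,0)--(4,4)--(0,8)--cycle;
\fill[black!40] (1,3)--(2,4)--(1,5)--cycle;
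\draw[thick] (6,6)--(0,0);
\draw[thick] (6,6) .. controls (4,6.2) and (2,7.4) .. (0,9);
\draw[thick] (0,9) .. controls (-3.4,9) and (-2.6,3) .. (0,0);
\draw[dashed,->] (1.4,4)--(1.4,-0.2);
\foreach \P in {(0,0),(6,6),(0,9),(1.4,4)} \fill \P circle (0.1);
\node[below left] at (0,0) {$F(x_0)=(0,0)$};
\node[right] at (6,6) {$F(p)=(t,t)$};
\node[above] at (0,9) {$F(x_i)$};
\node[below right] at (4,4) {$(4,4)$};
\node[below left] at (0.1,8.1) {$(0,8)$};
\node[below right] at (2.3,2.4) {$F(\eta_0)$};
\node[above right] at (3,7) {$F(\eta_i)$};
\node at (0.8,6.1) {$T$};
\node at (2.55,4) {$T_1$};
\end{tikzpicture}
\caption{The image of a loop $\sigma_i-\sigma_0$ goes around $T$.}\label{fig}
\end{figure}

For $0<r<4/3$, the points farther than $r$ from the complement of $T$ form the triangle
\[
T_r=\{u>r,\ u+2r<v<8-u-2r\},\qquad\text{of area }(4-3r)^2.
\]
In particular, $F^{-1}(T_1)$ lies in $B_5(x_0)$, and its points are farther than $1$ from $X$.

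Let $0<\delta<1/3$, and let $G\colon M\to\mathbb{R}^2$ be a smooth map within $\delta$ of $F$ whose coordinates are $(1+\delta)$-Lipschitz. Take any regular value $y\in T_{1+\delta}$ of $G$. The fiber $G^{-1}(y)$ lies in $F^{-1}(T_1)$, so it is compact, and hence a finite union of circles. Its intersection number with $\Sigma$ is the signed number of times $G(\Sigma)$ covers $y$, which is the winding number of $G(c)$ around $y$. This equals $\pm n_0$, because the straight-line homotopy from $F(c)$ to $G(c)$ misses $y$. So some circle $K$ of the fiber has nonzero intersection number with $\Sigma$. It cannot be null-homologous in $B_1(K)\subset M\setminus X$, and therefore $\Len K\ge\lambda$. By Sard's theorem and the coarea formula,
\[
\lambda(1-3\delta)^2\le\int_{T_{1+\delta}}\Len G^{-1}(y)\,dy\le(1+\delta)^2\Vol B_5(x_0).
\]
Letting $\delta\to0$ gives $\Vol B_5(x_0)\ge\lambda$, a contradiction. This proves $(*)$.

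What remains is the usual passage from spheres to width. Fix $\varepsilon>0$ and put $D=8+4\varepsilon$. Let $U$ be a component of one of the open shells $A_k=\{|d(p,\cdot)-k\varepsilon|<\varepsilon\}$, $k=0,1,\dots$. If $\diam U>D(\beta+1)$, then $k\ge2$, and since $U$ is path-connected it contains points $z_0,\dots,z_{\beta+1}$ with $d(z_0,z_i)=iD$. These are pairwise at least $D$ apart. Sliding them toward $p$ along minimizing geodesics until they reach $S_{(k-1)\varepsilon}(p)$ moves each by less than $2\varepsilon$, and contradicts $(*)$. Hence $\diam U\le D(\beta+1)$.

Every component of a sphere about $p$ lies in some such $U$. For the width, keep for each $k$ the finitely many components of $A_k$ that meet the compact set $\{|d(p,\cdot)-k\varepsilon|\le\varepsilon/2\}$. They form a locally finite open cover of $M$ of multiplicity at most $2$. A partition of unity maps $M$ to the nerve of this cover, which is a graph, and each fiber lies in a single $U$. Both bounds follow as $\varepsilon\to0$.
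\end{proof}

\begin{remark}
With $\lambda=2\varepsilon$, Theorem~\ref{thm-scale} also contains the two-parameter statement \cite[Theorem~6]{abg}, in which loops in $\varepsilon$-balls bound in the concentric $L$-balls. The volume threshold improves from $\varepsilon L^2$ to $2\varepsilon L^2$, and the diameter bound from $12L(\beta+1)$ to $8L(\beta+1)$.
\end{remark}

\begin{remark}
Orientability was used only to give signs to intersection points. If chains, winding numbers, and intersection numbers are taken modulo $2$, the proof applies to any complete $3$-manifold, with fillings modulo $2$ and with $\beta=\dim H_1(M;\mathbb{Z}/2)$. This recovers \cite[Remark~7]{abg}.
\end{remark}

\begin{remark}
In dimension $n\ge3$, the regular fibers of $G$ are closed orientable $(n-2)$-submanifolds, and nothing else changes. So Theorem~\ref{thm-scale} holds for $n$-manifolds, with such submanifolds of volume less than $\lambda$ in place of short loops. This gives \cite[Proposition~1]{isley}. If all such submanifolds bound in their $L$-neighborhoods, then the existence of $K$ is already a contradiction, and no volume assumption is needed. This gives the width estimate of \cite[Section~2]{cll}, where $\beta=0$, with $8L$ in place of $20L$.
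\end{remark}

\section{Open questions}

Alpert, Balitskiy, and Guth conjecture that assumptions like those of Theorem~\ref{thm-main} bound the codimension $2$ width of a closed manifold in terms of its dimension alone \cite[Conjecture~3]{abg}. A companion conjecture, stated with universal covers of balls, was disproved in dimensions $4$ and higher by Kumar and Sen~\cite{ks26}. To our knowledge the first conjecture is still open in dimension $3$, and our argument does not settle it. The Betti number enters the proof at one place only, where $\beta+2$ paths are needed to produce a boundary. Even the following weaker statement seems to require a different way of finding one.

\begin{question}
Under the assumptions of Theorem~\ref{thm-main}, is $\UW_1(M)\le C(\beta+1)^{\alpha}$ for some universal constants $C$ and $\alpha<1$?
\end{question}

\begin{thebibliography}{AFLR07}

\bibitem[ABG24]{abg}
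H.~Alpert, A.~Balitskiy, and L.~Guth, \emph{Macroscopic scalar curvature and codimension 2 width}, J. Topol. Anal. \textbf{16} (2024), no.~6, 979--987; arXiv:2112.04594.

\bibitem[AFLR07]{aflr}
D.~Azagra, J.~Ferrera, F.~L\'opez-Mesas, and Y.~Rangel, \emph{Smooth approximation of Lipschitz functions on Riemannian manifolds}, J. Math. Anal. Appl. \textbf{326} (2007), 1370--1378.

\bibitem[BB21]{bb21}
A.~Balitskiy and A.~Berdnikov, \emph{Local-to-global Urysohn width estimates}, J. Reine Angew. Math. \textbf{780} (2021), 265--274.

\bibitem[Bes52]{besicovitch}
A.~S. Besicovitch, \emph{On two problems of Loewner}, J. London Math. Soc. \textbf{27} (1952), 141--144.

\bibitem[CLL23]{cll}
O.~Chodosh, C.~Li, and Y.~Liokumovich, \emph{Classifying sufficiently connected PSC manifolds in 4 and 5 dimensions}, Geom. Topol. \textbf{27} (2023), 1635--1655; arXiv:2105.07306.

\bibitem[GL83]{gl83}
M.~Gromov and H.~B. Lawson, Jr., \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{58} (1983), 83--196.

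\bibitem[Gro86]{gromov86}
M.~Gromov, \emph{Large Riemannian manifolds}, Curvature and topology of Riemannian manifolds (Katata, 1985), Lecture Notes in Math., vol.~1201, Springer, 1986, pp.~108--121.

\bibitem[Gut17]{guth17}
L.~Guth, \emph{Volumes of balls in Riemannian manifolds and Uryson width}, J. Topol. Anal. \textbf{9} (2017), no.~2, 195--219.

\bibitem[Isl26]{isley}
B.~Isley, \emph{Macroscopic scalar curvature in high dimensions}, preprint, 2026, arXiv:2608.20522.

\bibitem[KS26]{ks26}
A.~Kumar and B.~Sen, \emph{Urysohn width and macroscopic scalar curvature}, preprint, 2026, arXiv:2601.14669.

\bibitem[LM23]{lm23}
Y.~Liokumovich and D.~Maximo, \emph{Waist inequality for 3-manifolds with positive scalar curvature}, Perspectives in scalar curvature, vol.~2, World Scientific, 2023.

\bibitem[Ope26]{openai26}
OpenAI, \emph{Positive scalar curvature and uniform codimension-two width}, preprint, 2026, \texttt{github.com/openai/math}.

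\end{thebibliography}
\end{document}
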